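\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\rad}{rad}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cK}{\mathscr K}
\newcommand{\cL}{\mathscr L}
\newcommand{\cO}{\mathscr O}
\newcommand{\cY}{\mathscr Y}
\newcommand{\cU}{\mathscr U}

\begin{document}

\title{A uniform version of the general abc conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vojta showed that his conjecture on algebraic points of bounded degree implies a general $abc$ conjecture, in which the counting function is truncated. From the same hypothesis we deduce a uniform form of the truncated inequality. It holds on every subvariety $Y$ of bounded degree, with any finite set $T$ of places deleted from both the counting function and the discriminant, outside a hypersurface whose degree is bounded independently of $Y$ and $T$. The height of $Y$ does not appear, and $T$ costs only $\epsilon$ times its logarithmic norm.

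That cost can be removed by letting the degree of the hypersurface grow subexponentially in $\#T$. No bound $\exp((\#T)^\theta)$ with a fixed $\theta<1$ would suffice.
\end{abstract}

\maketitle

The main theorem of \cite{V2} says that Vojta's conjecture for points of bounded degree improves itself: the counting function in it may be truncated. The exceptional set and the constant in the resulting inequality belong to one variety and one set of places. Here we prove that the conjecture improves itself further. The variety may move in any bounded family and the set of places may be enlarged at will, while the constant and the degree of the exceptional set stay bounded. The precise statement is Conjecture 2.3, and the implication is Theorem 3.1. It holds over every global field of characteristic $0$.

The model for such a statement is the quantitative Subspace Theorem \cite{S,EF}, where the number of subspaces needed for the large solutions is independent of the heights of the linear forms. (For the inequality in product form, those bounds grow exponentially with the number of places.) Ih \cite{I} and Ascher and Javanpeykar \cite{AJ} have applied Vojta's conjecture in families, obtaining height bounds that involve a constant multiple of the height of the parameter. Our inequality has no such term.

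Two proofs of the truncated conjecture over number fields were announced in December 2026, one by Alp\"oge and a collaborator (see \cite[\S1]{L2}) and one by OpenAI \cite[Thm.~A]{O}. The latter, as stated in \cite[Thm.~2.2]{JOP}, computes an exceptional set and a constant from a given variety and a given set of places. Our proofs do not use these announcements. Granting either of them, all results below are unconditional over number fields.

Notation is fixed in Section 1. Section 2 states the uniform conjecture, works out what it says for $abc$ triples and for values of forms, and shows that its dependence on the set of places cannot be eliminated. Section 3 derives it from Vojta's conjecture.

\section{Notation}

We mostly keep the conventions of \cite[\S1]{V2}. Thus $k$ is a number field, or the function field of a curve over a field $k_0$ of characteristic $0$. For a non-archimedean place $w$ of a finite extension of $k$, let $\mu(w)$ be the logarithm of the order of the residue field in the first case, and the degree of the residue field over $k_0$ in the second. Fix a finite set $S$ of places of $k$ that includes the archimedean ones. The letter $T$ always stands for a finite set of places of $k$ disjoint from $S$. Its \textbf{weight} is
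$$\mu(T)=\sum_{v\in T}\mu(v).$$

Varieties are integral, but need not be geometrically integral. The \textbf{degree} of an algebraic point $P$ is $[k(P):k]$. A \textbf{hypersurface of degree at most $C$} is the zero set, possibly empty, of a form of degree at most $C$ with coefficients in $\bar k$.

Heights are logarithmic and normalized relative to $k$, and $h\ge0$ is the usual height on projective space. Besides additivity and functoriality, we use two standard facts. First, on a projective variety, $h_{\cL}$ is bounded below wherever a given global section of $\cL$ is nonzero. Second, if $\phi$ is a morphism from a locally closed subset of $\PP^l$ to a projective variety, then $|h_{\cL}(\phi(b))|\ll h(b)+1$ for each line sheaf $\cL$ on the target.

Let $D$ be a normal crossings divisor, possibly zero, on a smooth complete variety $X$ over $k$. Fix a proper model of $X$ on which $D$ extends to an effective Cartier divisor. Let $P\in X(\bar k)\setminus\Supp D$ and $E=k(P)$. For a non-archimedean place $w$ of $E$, let $n_w$ be the multiplicity with which $P$ meets this divisor at $w$, let $e_w$ be the ramification index over $k$, and let $\mathfrak d_w$ be the exponent of the different of $E/k$. Put $\chi_w=\min\{1,n_w\}$, and
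\begin{align*}
N(D,P)&=\frac1{[E:k]}\sum_{w\nmid S}n_w\,\mu(w),\\
N^{(1)}_T(D,P)&=\frac1{[E:k]}\sum_{w\nmid S\cup T}\chi_w\,\mu(w),\qquad
d_T(P)=\frac1{[E:k]}\sum_{w\nmid S\cup T}\mathfrak d_w\,\mu(w).
\end{align*}
The subscript $T$ records places that are \emph{left out}, and is dropped when $T=\emptyset$. On points of bounded degree, $d(P)$ agrees with the function $d_k(P)$ of \cite{V2} up to $O(1)$, by \cite[(1.1)]{V2}.

Finally, we need a log canonical height that makes sense for all subvarieties at once. Assume that $X$ is projective, with canonical line sheaf $\cK_X$, and write $\Omega=\Omega^1_X(\log D)$. For $1\le m\le\dim X$, let $G_m\to X$ be the Grassmann bundle of rank $m$ quotients of $\Omega$, and let $\cL_m$ be the determinant of the universal quotient. Fix a height function for each $\cL_m$.

Let $Y$ be a closed subvariety of $X_{\bar k}$ of dimension $m$, and let $Y^\circ$ be the set of its smooth $\bar k$-points outside $\Supp D$. For $P\in Y^\circ$, the restriction map $\Omega|_P\to\Omega^1_Y|_P$ is a point $\gamma_Y(P)$ of $G_m$. We call
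$$h_Y(P)=h_{\cL_m}(\gamma_Y(P))$$
the \textbf{Gauss height} of $Y$ at $P$. No choice depending on $Y$ enters this definition. If $m=\dim X$, then $G_m=X$ and $h_Y=h_{\cK_X(D)}$.

\section{The uniform conjecture}

Our hypothesis is \cite[Conj.~2.1]{V2}, a refinement of \cite[Conj.~5.2.6]{V1}. We write it in the form \cite[(2.2)]{V2}.

\begin{conj}[Vojta]
Suppose given a smooth complete variety $X$ over $k$, a normal crossings divisor $D$ and a big line sheaf $\mathscr A$ on $X$, a positive integer $r$, and $\epsilon>0$. Then the points $P$ of degree at most $r$ outside some proper Zariski-closed subset of $X$ satisfy
$$h_{\cK_X(D)}(P)\le N(D,P)+d(P)+\epsilon\,h_{\mathscr A}(P)+O(1).$$
\end{conj}

\begin{thm}[{\cite[Thm.~3.1]{V2}}]
If Conjecture 2.1 is true over $k$, then it remains true with $N^{(1)}(D,P)$ in place of $N(D,P)$.
\end{thm}

The statement that we shall deduce from Conjecture 2.1 is the following.

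\begin{conj}
Let $X\subseteq\PP^N$ be a smooth projective variety over $k$ with a normal crossings divisor $D$. Given positive integers $\delta$ and $r$, and $\epsilon>0$, there is a constant $C$ such that the following hold for every closed subvariety $Y\subseteq X_{\bar k}$ of positive dimension and degree at most $\delta$, and for every $T$.
\begin{enumerate}
\item[(a)] There is a hypersurface $Z\not\supseteq Y$ of degree at most $C$ such that
\begin{equation}
h_Y(P)\le N^{(1)}_T(D,P)+d_T(P)+\epsilon\,h(P)+\epsilon\,\mu(T)+C
\tag{2.3.1}
\end{equation}
for all $P\in Y^\circ\setminus Z$ of degree at most $r$.
\item[(b)] There is a hypersurface $Z\not\supseteq Y$ of degree at most $C\exp(\epsilon\,\#T)$ such that
\begin{equation}
h_Y(P)\le N^{(1)}_T(D,P)+d_T(P)+\epsilon\,h(P)+C
\tag{2.3.2}
\end{equation}
for all $P\in Y^\circ\setminus Z$ of degree at most $r$.
\end{enumerate}
\end{conj}

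When $T=\emptyset$ and $Y$ is a component of $X_{\bar k}$, this is the conclusion of Theorem 2.2 for projective $X$ and $\mathscr A=\cO(1)$. The general case of that conclusion reduces to this one by the lemmas of Chow and Kodaira \cite[\S3]{V2}. So Conjecture 2.3 contains the general $abc$ conjecture.

To see what has been added, consider a semistable family $f\colon(X,D)\to(B,\Delta)$. The sheaf $\Omega/f^*\Omega^1_B(\log\Delta)$ is locally free, so it defines a section of a Grassmann bundle. Hence, on the fibers $Y$ over $B\setminus\Delta$, the Gauss height is the height for the relative log canonical sheaf, up to a constant independent of $Y$. Applying Theorem 2.2 to $X$ bounds this height with the extra terms $h_{\cK_B(\Delta)}(f(P))+\mu(T)$. In (2.3.1) the first of these is gone and the second is multiplied by $\epsilon$. The ground field may vary too: if $k'/k$ has degree at most $r$ and is unramified outside $S\cup T$, then $d_T$ vanishes on $X(k')$.

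In general the sets $Z$ are not the fibers of a closed subset of the total space of the family. For example, let $X=\PP^2$, let $D=0$, and let $Y$ be a line $\ell$. Then $h_Y(P)=h(\ell)-2h(P)+O(1)$. Every rational point lies on rational lines of arbitrarily large height, so the pairs $(\ell,P)$ violating (2.3.1) with $T=\emptyset$ are Zariski-dense in the flag variety.

\medskip

For the rest of this section, $k=\QQ$ and $S=\{\infty\}$. For nonzero integers $a$ and $q$, let $\rad_q(a)$ be the product of the primes that divide $a$ but not $q$. We write $\|\cdot\|$ for the maximum norm of a vector or of the coefficients of a form.

Take $X=Y=\PP^1$ and $D=[0]+[1]+[\infty]$, and let $T$ consist of the primes dividing $q$. Part (a) gives a constant $C(\epsilon)$ such that, for each $q$, all but at most $C(\epsilon)$ coprime triples of nonzero integers with $a+b+c=0$ satisfy
$$\|(a,b,c)\|^{1-\epsilon}\le C(\epsilon)\,|q|^\epsilon\rad_q(abc).$$
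This applies to the generalized Fermat equation, for which Darmon and Granville \cite{DG} proved finiteness when the coefficients and exponents are fixed.

\begin{cor}
Conjecture 2.3 implies that there is an absolute constant $C$ with the following property. For any nonzero integers $\alpha,\beta,\gamma$, at most $C$ coprime triples of nonzero integers with sum zero can be written as $(\alpha x^i,\beta y^j,\gamma z^l)$, with $x,y,z\in\ZZ$ and with positive integers $i,j,l$ satisfying $1/i+1/j+1/l<1$.
\end{cor}

\begin{proof}
Let $(a,b,c)$ be such a triple, let $H$ be its norm, and let $q=\alpha\beta\gamma$. Then $|q|\le H^3$. The sum of the reciprocals is at most $41/42$, so $\rad_q(abc)\le|xyz|\le H^{41/42}$. With $\epsilon=1/200$, the inequality above bounds $H$ absolutely, apart from at most $C(\epsilon)$ triples.
\end{proof}

In the next example the divisor moves.

\begin{prop}
Assume Conjecture 2.3. Given $n,d\ge1$ and $\epsilon>0$, there is a constant $C$ with the following property. For every nonzero form $F\in\ZZ[x_0,\dots,x_n]$ of degree $d$ and every integer $q\ne0$, there is a hypersurface $Z\ne\PP^n$ of degree at most $C$ such that
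$$\log\rad_q F(x)\ge h([\nabla F(x)])-n\log\|x\|-\epsilon\log\bigl(|q|\,\|F\|\,\|x\|\bigr)-C$$
for all primitive $x\in\ZZ^{n+1}$ outside $Z$ with $F(x)\ne0$.
\end{prop}

\begin{proof}
We may suppose that $F$ is primitive. Let $B$ be the projective space of forms of degree $d$, let $X=\PP^n\times B$ in its Segre embedding, and let $D$ be the universal hypersurface. It is smooth, being a projective bundle over $\PP^n$. Let $Y=\PP^n\times\{F\}$ and $P=(x,F)$, and let $T$ be the set of primes dividing $q$. Then $N^{(1)}_T(D,P)=\log\rad_qF(x)$ and $h(P)=\log(\|F\|\,\|x\|)$. By (2.3.1) it is enough to show that, uniformly in $F$,
\begin{equation}
h_Y(P)=h([\nabla F(x)])-n\log\|x\|+O(1).\tag{2.5.1}
\end{equation}

If $f$ is a local equation for $D$, then $\bigwedge^n\Omega$ is generated by $\Omega^n_X$ and $(df/f)\wedge\Omega^{n-1}_X$. Its image in $\Omega^n_{X/B}(D)=\cO(d-n-1,1)$ is therefore $\mathscr J\cdot\cO(d-n-1,1)$, where $\mathscr J$ is generated by $f$ and its derivatives along $\PP^n$. By Euler's identity, $\mathscr J$ is the ideal of the forms $\partial F/\partial x_i$.

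Both $P\mapsto\gamma_Y(P)$ and $P\mapsto[\nabla F(x)]$ are morphisms on $X\setminus D$. Let $X'$ be the closure of their joint graph. On $X'$ the pull-back of $\cL_n$ is $\mathscr J\cO_{X'}\cdot\cO(d-n-1,1)$, and the pull-back of $\cO(1)$ by the gradient is $\mathscr J\cO_{X'}\cdot\cO(d-1,1)$. These differ by $\cO(-n,0)$, which gives (2.5.1).
\end{proof}

Since the loss in $\|F\|$ is only a power $\epsilon$, one may pass to forms with transcendental coefficients. For these no single exceptional set can be expected, but there is a gap principle.

\begin{cor}
Assume Conjecture 2.3. Given $n\ge1$, $d\ge2$, and $0<\epsilon\le1$, there is a constant $C$ with the following property. Let $F$ be a real form of degree $d$ defining a smooth hypersurface in $\PP^n_{\mathbb C}$. For all sufficiently large $H$, the primitive $x\in\ZZ^{n+1}$ with
$$|F(x)|\le\|x\|^{d-n-1-\epsilon},\qquad H\le\|x\|\le H^2,$$
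are zeros of a nonzero form of degree at most $C$.
\end{cor}

\begin{proof}
Implied constants may depend on $F$. Let $\Lambda=H^{2n+4}$, and round the coefficients of $\Lambda F$ to obtain an integral form $G$. For large $H$ and for $x$ as in the statement,
$$|G(x)|\ll\Lambda\|x\|^{d-n-1}H^{-\epsilon}\qquad\text{and}\qquad\|\nabla G(x)\|\gg\Lambda\|x\|^{d-1}.$$
Also the resultant $q$ of the partial derivatives of $G$ is nonzero, and $|q|\,\|G\|\,\|x\|\le H^c$ with $c=c(n,d)$.

Suppose that $G(x)\ne0$. The greatest common divisor $g$ of the entries of $\nabla G(x)$ divides $d\cdot G(x)$, and its prime factors divide $q$. Hence $g\rad_qG(x)\le d\,|G(x)|$. Apply Proposition 2.5 to $G$ and $q$, with $\epsilon/2c$ for $\epsilon$. If $x\notin Z$, it gives $|G(x)|\gg\Lambda\|x\|^{d-n-1}H^{-\epsilon/2}$, which is impossible for large $H$. So $x$ lies on $Z$ or on $G=0$.
\end{proof}

One would like to combine the two halves of Conjecture 2.3, and have (2.3.2) outside a hypersurface of bounded degree. This is false already for $abc$ triples. The construction uses smooth numbers and the box principle, in the manner of Erd\H os, Stewart, and Tijdeman \cite{EST}, and is unconditional.

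\begin{prop}
Let $D=[0]+[1]+[\infty]$ on $\PP^1$, let $0<\epsilon<1/8$, and let $C\in\mathbb R$. Let $T$ be the set of primes up to $y$. If $y$ is sufficiently large, then at least $\exp\bigl((\#T)^{1-8\epsilon}\bigr)$ rational points $P\notin\Supp D$ satisfy
$$h(P)>N^{(1)}_T(D,P)+\epsilon\,h(P)+C.$$
\end{prop}

\begin{proof}
Put $s=\#T$, $t=\lceil y^{1-8\epsilon}\rceil$, and $H=y^t$. Each product of $t$ distinct odd primes from $T$ is at most $H$. By Chebyshev's estimate, for large $y$ the number of these products is
$$\binom{s-1}{t}\ge\Bigl(\frac{s-1}t\Bigr)^t\ge H^{4\epsilon}.$$
Let $Q$ be the power of $2$ with $H^{2\epsilon}/2<Q\le H^{2\epsilon}$. Some class modulo $Q$ contains at least $H^{2\epsilon}$ of the products. Dividing the others in this class by the largest one gives at least $H^{2\epsilon}-1$ distinct fractions $P=a/c$ in lowest terms, with $0<a<c\le H$. The cancelled factors are odd, so $Q\mid c-a$. All prime factors of $acQ$ lie in $T$, and therefore
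$$N^{(1)}_T(D,P)\le\log\frac{c-a}Q\le h(P)-\log Q.$$
It follows that $h(P)-N^{(1)}_T(D,P)-\epsilon\,h(P)\ge\epsilon\log H-\log2$. For large $y$ this exceeds $C$, and $H^{2\epsilon}-1\ge\exp(t)\ge\exp(s^{1-8\epsilon})$.
\end{proof}

Thus no $\theta<1$ allows the degree in part (b) to be $O(\exp((\#T)^\theta))$ for all $\epsilon$. For one fixed $\epsilon$ a gap remains between the lower bound $\exp((\#T)^{1-8\epsilon})$ and the upper bound $\exp(o(\#T))$, and we do not close it. The bound on the degree of $P$ cannot be dropped, since Levin \cite{L1} showed that it is needed already in Conjecture 2.1.

\section{The implication}

We now prove the main result.

\begin{thm}
Over any global field $k$ of characteristic $0$, Conjecture 2.3 follows from Conjecture 2.1. The two conjectures are therefore equivalent.
\end{thm}

Here is the plan. Put $Y$ into a family with parameter $b$. Then $M$ points of $Y$ make up one point of the $M$-fold fiber power of the family. The log canonical height of that point contains all $M$ Gauss heights. By contrast, the parameter is counted only once, and because of truncation so is each place of $T$, however many of the points meet $D$ or ramify there. Applying Theorem 2.2 and dividing by $M$ makes the coefficients of $h(b)$ and $\mu(T)$ small. Interpolation then removes $h(b)$, and a covering argument removes $\mu(T)$ in part (b).

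Fiber powers were used by Caporaso, Harris, and Mazur \cite{CHM} to derive uniform bounds from Lang's conjecture. Their method was extended to integral points by Abramovich \cite{A} and to fields of bounded degree by Pacelli \cite{P}. Jeong, Oh, and Park \cite[Lemmas 2.3 and 2.4]{JOP} have recently counted $abc$ triples by applying the truncated inequality to a blow-up of $(\PP^1)^n$; they pass from tuples to single points as we do in Proposition 3.5. The interpolation in Lemma 3.6 adapts an argument of Heath-Brown \cite[Thm.~4]{HB}.

\medskip

It is convenient to merge the two terms $N^{(1)}_T$ and $d_T$. In the notation of Section 1, put
$$\kappa_v(D,P)=\frac1{[E:k]}\sum_{w\mid v}(e_w-1+\chi_w)\,\mu(w)\quad(v\notin S),\qquad
R_T(D,P)=\sum_{v\notin S\cup T}\kappa_v(D,P).$$
Then $0\le\kappa_v(D,P)\le\mu(v)$. For points of degree at most $r$ we have $\mathfrak d_w\ge e_w-1$, with equality unless the residue characteristic is positive and at most $r$. Only finitely many places of $k$ have such a characteristic, and above them $\mathfrak d_w$ is bounded in terms of $k$ and $r$. Hence, uniformly in $T$,
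\begin{equation}
R_T(D,P)\le N^{(1)}_T(D,P)+d_T(P)\le R_T(D,P)+O(1).\tag{3.1.1}
\end{equation}

From now on $X\subseteq\PP^N$ and $D$ are as in Conjecture 2.3.

\begin{lemma}
Let $U(P)$ be the set of places $v\notin S$ with $\kappa_v(D,P)\ne0$. For each $r$ there is a constant $c>0$ such that $\mu(U(P))\le c\,(h(P)+1)$ for all $P\notin\Supp D$ of degree at most $r$.
\end{lemma}

\begin{proof}
The places $v\notin S$ lying under some $w$ with $\chi_w=1$ have total weight at most $rN(D,P)$, and $N(D,P)\le h_{\cO(D)}(P)+O(1)\ll h(P)+1$.

Any other place of $U(P)$ ramifies in $k(P)$. Scale the coordinates of $P$ so that one of them is $1$. The place then ramifies in $k(\alpha)$ for some coordinate $\alpha$, and $h(\alpha)\le h(P)$. So it is a pole of a coefficient, or a zero of the discriminant, of the monic minimal polynomial of $\alpha$ over $k$. These elements of $k$ have height $\ll h(P)+1$. To conclude, note that the non-archimedean zeros and poles of $a\in k^\times$ have total weight at most $2h(a)$.
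\end{proof}

Next we construct the fiber powers. By a \textbf{family} we mean a reduced closed subscheme $B\subseteq\PP^l_k$ together with a closed subscheme $\cY\subseteq B\times X$. Fix $m\ge1$. Call $b\in B(\bar k)$ \textbf{admissible} if the fiber $Y_b\subseteq X_{\bar k}$ is integral, has dimension $m$, and is not contained in $\Supp D$.

Suppose that $B$ is irreducible and that its admissible points are dense. Admissibility is a constructible condition \cite[\S9]{EGA}. So there is a smooth dense open subset $B^\circ\subseteq B$, consisting of admissible points, over which $\cY$ is flat. Let $\cU$ be the open subset of $\cY|_{B^\circ}$ where the map to $B^\circ$ is smooth and the $X$-coordinate is outside $\Supp D$. The $\bar k$-points of its fiber over $b$ form the set $Y_b^\circ$. The surjection $\mathrm{pr}_X^*\Omega\to\Omega^1_{\cU/B^\circ}$ defines a morphism $\cU\to G_m$, which is $\gamma_{Y_b}$ on each fiber. Choose a smooth projective completion $\widetilde B$ of $B^\circ$ that maps to $B$, and a constant $c_0\ge0$ such that
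$$h_{\cK_{\widetilde B}}(b)\ge-c_0\,(h(b)+1)\qquad\text{for all }b\in B^\circ(\bar k).$$
Given $r$, let $c_1$ be the constant of Lemma 3.2 for the zero divisor on $\PP^l$.

For a positive integer $M$, let $W^\circ$ be the $M$-fold fiber power of $\cU$ over $B^\circ$. It is smooth over $B^\circ$ with geometrically irreducible fibers, so it is a smooth variety. It is locally closed in $\PP^l\times(\PP^N)^M$. Its algebraic points are the tuples
$$x=(b,P_1,\dots,P_M),\qquad P_i\in Y_b^\circ,$$
and $k(x)$ is the compositum of $k(b)$ and the $k(P_i)$.

Resolving the closure of $W^\circ$ in $\widetilde B\times G_m^M$ gives a smooth projective variety $W\supseteq W^\circ$ in which the complement of $W^\circ$ is a simple normal crossings divisor. It comes with morphisms $g\colon W\to\widetilde B$, $\gamma_i\colon W\to G_m$, and $p_i\colon W\to X$. Put $D_W=(\sum_ip_i^*D)_{\mathrm{red}}$. This divisor is disjoint from $W^\circ$, so it has normal crossings. Observe that $c_0$ and $c_1$ do not depend on $M$.

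\begin{lemma}
For all $x=(b,P_1,\dots,P_M)\in W^\circ(\bar k)$,
$$\sum_{i=1}^Mh_{Y_b}(P_i)\le h_{\cK_W(D_W)}(x)+c_0\,h(b)+O(1).$$
\end{lemma}

\begin{proof}
Pulling back differentials gives maps from $g^*\Omega^1_{\widetilde B}$ and from each $p_i^*\Omega$ to $\Omega^1_W(\log D_W)$. Since $\dim W=\dim B+Mm$, the exterior product is a map
$$\Phi\colon g^*\cK_{\widetilde B}\otimes\bigotimes_ip_i^*{\textstyle\bigwedge^m}\Omega\longrightarrow\cK_W(D_W).$$
The source of $\Phi$ surjects onto the line sheaf $\mathscr M=g^*\cK_{\widetilde B}\otimes\bigotimes_i\gamma_i^*\cL_m$.

On $W^\circ$, the sheaf $\Omega^1_{W^\circ/B^\circ}$ is the direct sum of the $M$ pull-backs of $\Omega^1_{\cU/B^\circ}$. Taking determinants gives an isomorphism $\mathscr M|_{W^\circ}\cong\cK_{W^\circ}$, and $\Phi|_{W^\circ}$ is the surjection followed by this isomorphism. Thus $\Phi$ kills the kernel of the surjection over $W^\circ$. It does so over all of $W$, because its target is torsion-free. We obtain a section of $\cK_W(D_W)\otimes\mathscr M^{-1}$ with no zero on $W^\circ$. Hence $h_{\mathscr M}\le h_{\cK_W(D_W)}+O(1)$ there, and the lemma follows from the choice of $c_0$.
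\end{proof}

The following estimate is the point at which truncation is essential.

\begin{lemma}
Let $x=(b,P_1,\dots,P_M)\in W^\circ(\bar k)$, with $b$ of degree at most $r$. Then
$$R_\emptyset(D_W,x)\le\sum_{i=1}^MR_T(D,P_i)+\mu(T)+c_1\,h(b)+O(1),$$
with a constant independent of both $x$ and $T$.
\end{lemma}

\begin{proof}
There is a finite set $S'\supseteq S$ of places, independent of $x$ and $T$, away from which the $p_i$ extend to the chosen models and the support of $D_W$ lies in the union of the inverse images of the support of $D$. At the places $v\notin S$ that lie in $S'\cup T$ or ramify in $k(b)$, use the bound $\kappa_v(D_W,x)\le\mu(v)$. By Lemma 3.2 these places contribute at most $\mu(T)+c_1h(b)+O(1)$. For each remaining $v\notin S$ we claim that
\begin{equation}
\kappa_v(D_W,x)\le\sum_i\kappa_v(D,P_i).\tag{3.4.1}
\end{equation}

Let $\sigma$ be a $k$-embedding of $k(x)$ into an algebraic closure of $k_v$. It induces a place $w$ of $k(x)$. Put $t(\sigma)=1$ if $x$ meets $D_W$ at $w$, and $t(\sigma)=1-1/e_w$ otherwise. Define $t_i(\sigma)$ in the same way, using $P_i$, $D$, and the place induced on $k(P_i)$. A place $w$ of residue degree $f_w$ arises from $e_wf_w$ embeddings, and $\mu(w)=f_w\mu(v)$. Therefore $\kappa_v(D_W,x)/\mu(v)$ is the average of $t(\sigma)$ over all $\sigma$. Likewise $\kappa_v(D,P_i)/\mu(v)$ is the average of $t_i(\sigma)$.

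It thus suffices to prove $t(\sigma)\le\sum_it_i(\sigma)$, and we may assume that the sum is less than $1$. Then no $P_i$ meets $D$ at the place induced by $\sigma$, so $x$ does not meet $D_W$ at $w$. Each $t_i(\sigma)$ is either zero or at least $1/2$, so there is an index $j$ with $t_i(\sigma)=0$ for all $i\ne j$. The completion of $k(x)$ at $w$ is then the compositum of the completion of $k(P_j)$ with unramified extensions of $k_v$. The two completions have the same ramification index, so $t(\sigma)=t_j(\sigma)$. This proves (3.4.1), and summing over $v$ gives the lemma.
\end{proof}

\begin{prop}
Assume Conjecture 2.1. Given a family $(B,\cY)$, positive integers $m$ and $r$, and $\epsilon>0$, there is a constant $C$ with the following property. For every admissible $b$ of degree at most $r$ and every $T$, there is a hypersurface $Z\not\supseteq Y_b$ of degree at most $C$ such that
\begin{equation}
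h_{Y_b}(P)\le R_T(D,P)+\epsilon\bigl(h(P)+h(b)+\mu(T)\bigr)+C\tag{3.5.1}
\end{equation}
for all $P\in Y_b^\circ\setminus Z$ of degree at most $r$.
\end{prop}

\begin{proof}
We may assume that $\epsilon\le1$. By noetherian induction on $B$, we may also assume that $B$ is irreducible and that its admissible points are dense, and it is enough to treat the points $b$ of some nonempty open subset. Carry out the construction above, with
$$M\ge(c_0+c_1+1)/\epsilon.$$

The map $W\to\PP^l\times(\PP^N)^M$ is birational onto its image, so the pull-back of $\cO(1,\dots,1)$ is big. Apply Theorem 2.2 to $W$, $D_W$, and this sheaf, with degree bound $r^{M+1}$. In view of (3.1.1), there is a proper closed subset $Z_W\subset W$ such that
$$h_{\cK_W(D_W)}(x)\le R_\emptyset(D_W,x)+\epsilon\,h(b)+\epsilon\sum_ih(P_i)+O(1)$$
whenever $x=(b,P_1,\dots,P_M)\in W^\circ\setminus Z_W$ and $b,P_1,\dots,P_M$ all have degree at most $r$. By Lemmas 3.3 and 3.4 and the choice of $M$, such points satisfy
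\begin{equation}
\sum_{i=1}^M\bigl(h_{Y_b}(P_i)-R_T(D,P_i)-\epsilon\,h(P_i)\bigr)\le M\epsilon\bigl(h(b)+\mu(T)\bigr)+C_0\tag{3.5.2}
\end{equation}
for every $T$. Here $C_0\ge0$ is independent of $x$ and $T$, and $Z_W$ is independent of $T$.

Choose a multihomogeneous form $\Psi$ on $\PP^l\times(\PP^N)^M$ that vanishes on $Z_W\cap W^\circ$ but not on all of $W^\circ$. The map $W^\circ\to B^\circ$ is open, so the image $B'$ of the set where $\Psi\ne0$ is a nonempty open subset of $B$.

Fix $b\in B'(\bar k)$ of degree at most $r$, and fix $T$. Let $\Sigma$ be the set of points of $Y_b^\circ$ of degree at most $r$ at which (3.5.1) fails with $C=C_0$. A tuple of points of $\Sigma$ violates (3.5.2), so $\Psi(b,\cdot)$ vanishes on $\Sigma^M$. It does not vanish identically on $(Y_b^\circ)^M$. Let $j$ be the largest integer for which $\Psi(b,\cdot)$ is nonzero at some point $(Q_1,\dots,Q_M)$ of $\Sigma^j\times(Y_b^\circ)^{M-j}$. Then $0\le j<M$. The form
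$$P\longmapsto\Psi(b,Q_1,\dots,Q_j,P,Q_{j+2},\dots,Q_M)$$
is nonzero at $Q_{j+1}\in Y_b$, and it vanishes on $\Sigma$ because $j$ is maximal. Its degree is at most the total degree of $\Psi$, which depends on neither $b$ nor $T$. Let $Z$ be its zero set.
\end{proof}

We apply this to a family containing all subvarieties of degree at most $\delta$. These subvarieties form a bounded family \cite[\S2]{G}. Hence there is an integer $a\ge1$, depending only on $N$ and $\delta$, such that each of them is cut out in $\PP^N_{\bar k}$, as a scheme, by forms of degree $a$. Let $V$ be the space of forms of degree $a$ over $k$, and let $u=\dim V$. Let $B\subseteq\PP(\bigwedge V)$ be the union of the Grassmannians of subspaces of $V$ of all dimensions. Let $\cY\subseteq B\times X$ be the zero scheme of the universal subspace. If $b(Y)\in B(\bar k)$ denotes the space of forms of degree $a$ vanishing on $Y$, then $Y_{b(Y)}=Y$.

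\begin{lemma}
There is a constant $c_2$, depending only on $k$ and $u$, with the following property. For each $Y$ of degree at most $\delta$ and each $r$, there is a hypersurface $Z_0\not\supseteq Y$ of degree $a$ such that, if $P\in Y(\bar k)\setminus Z_0$ has degree at most $r$, then
\begin{equation}
[k(b(Y)):k]\le r^u\qquad\text{and}\qquad h(b(Y))\le au\,h(P)+c_2.\tag{3.6.1}
\end{equation}
\end{lemma}

\begin{proof}
Let $\Sigma\subseteq Y(\bar k)$ be a set of points of degree at most $r$, and suppose that every form of degree $a$ vanishing on $\Sigma$ vanishes on $Y$. Then $b(Y)$ is the common kernel of linearly independent evaluation functionals at points $Q_1,\dots,Q_t\in\Sigma$, with $1\le t\le u$. Up to sign, its Pl\"ucker coordinates are the maximal minors of the matrix of values of the monomials at these points. Thus $b(Y)$ is defined over the compositum of the $k(Q_j)$, and
$$h(b(Y))\le a\sum_jh(Q_j)+c_2$$
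with $c_2=c_2(k,u)$. So (3.6.1) holds when $P$ is a $Q_j$ of greatest height.

Now let $\Sigma$ be the set of all points of $Y$ of degree at most $r$ for which (3.6.1) fails. By what was just shown, some form of degree $a$ vanishes on $\Sigma$ but not on $Y$.
\end{proof}

The last lemma is needed only for part (b).

\begin{lemma}
Let $K$ be a positive integer and let $s=\#T$. There is a collection $\mathscr F$ of at most $1+s\,2^{s/K}$ subsets of $T$ such that each $U\subseteq T$ lies in some $F\in\mathscr F$ with $\mu(F)\le2K\mu(U)$.
\end{lemma}

\begin{proof}
List $T$ as $v_1,\dots,v_s$ in order of nonincreasing weight. For $U=\emptyset$ take $F=\emptyset$. Otherwise let $v_j$ be the first element of $U$. Cut $v_j,\dots,v_s$ into consecutive blocks of length $K$, the last one possibly shorter, and let $F$ be the union of the blocks that meet $U$. There are $s$ choices for $j$, and at most $s/K$ blocks after the first. This gives the bound on $\#\mathscr F$.

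The first block has weight at most $K\mu(v_j)\le K\mu(U)$. Every other block of $F$ has weight at most $K$ times that of an element of $U$ in the preceding block of $F$. Together these blocks therefore have weight at most $K\mu(U)$.
\end{proof}

\begin{proof}[Proof of Theorem 3.1]
Assume Conjecture 2.1. By (3.1.1), it suffices to prove (2.3.1) and (2.3.2) with $R_T(D,P)$ in place of $N^{(1)}_T(D,P)+d_T(P)$. We may fix $m=\dim Y$. We may also assume that $Y\not\subseteq\Supp D$, since otherwise $Y^\circ$ is empty. Then $b(Y)$ is admissible.

For (a), let $Z_0$ be as in Lemma 3.6. If $[k(b(Y)):k]>r^u$, then $Z_0$ contains all points of $Y$ of degree at most $r$, and we take $Z=Z_0$. Otherwise apply Proposition 3.5 at $b(Y)$, with $r^u$ for $r$ and $\epsilon/(1+au)$ for $\epsilon$, to obtain a hypersurface $Z_1$. The union $Z=Z_0\cup Z_1$ has bounded degree, and does not contain the irreducible variety $Y$. Substituting (3.6.1) into (3.5.1) gives
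\begin{equation}
h_Y(P)\le R_T(D,P)+\epsilon\,h(P)+\epsilon\,\mu(T)+O(1)\tag{3.8}
\end{equation}
for all $P\in Y^\circ\setminus Z$ of degree at most $r$, with a constant independent of $Y$ and $T$. This is (a).

For (b), fix an integer $K\ge1/\epsilon$, let $c$ be the constant of Lemma 3.2 for $X$ and $D$, and put $\epsilon'=\epsilon/(1+2Kc)$. Let $\mathscr F$ be as in Lemma 3.7. For each $F\in\mathscr F$ there is a hypersurface $Z_F\not\supseteq Y$, of degree bounded independently of $Y$ and $F$, outside of which (3.8) holds with $F$ and $\epsilon'$ in place of $T$ and $\epsilon$. Let $Z$ be the union of the $Z_F$. It does not contain $Y$, and with $s=\#T$ its degree is
$$\ll1+s\,2^{\epsilon s}\ll\exp(\epsilon s).$$

Let $P\in Y^\circ\setminus Z$ have degree at most $r$. By Lemmas 3.7 and 3.2, there is a set $F\in\mathscr F$ containing $U(P)\cap T$ with $\mu(F)\le2Kc\,(h(P)+1)$. Since $\kappa_v(D,P)=0$ for all $v\in T\setminus F$, we have $R_F(D,P)=R_T(D,P)$. Therefore
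\begin{align*}
h_Y(P)&\le R_F(D,P)+\epsilon'h(P)+\epsilon'\mu(F)+O(1)\\
&\le R_T(D,P)+\epsilon\,h(P)+O(1),
\end{align*}
again with a constant independent of $Y$ and $T$. This is (b). The converse implication was noted after Conjecture 2.3.
\end{proof}

\end{document}
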